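# Steady states of the two-parameter exclusion process with pushing on an open chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the exclusion process with driving and pushing of Alimohammadi, Karimipour and Khorrami on a chain between two reservoirs. On a line in the plane of its two parameters we find the exact steady state and all current cumulants, for every length and a four-parameter family of boundary rates. For general parameters and Bernoulli reservoirs, we show that three phases occur exactly when pushing opposes driving. On the coexistence line we prove that the steady state contains one uniformly distributed shock, which moves as a reflected Brownian motion with an explicit diffusion rate.

## 1 Introduction

The asymmetric simple exclusion process (ASEP) on an open chain is the standard example of a boundary-induced phase transition. Its exact steady state [1] has three phases. On the line where two of them coexist, the mean density profile is linear. For other driven lattice gases one expects the phases to follow from an extremal principle for the current [2], and the linear profile from the random walk of a shock [3]. For the ASEP the position of this shock is known to be uniform [4], by proofs that start from the exact steady state.

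In ref. [5] the ASEP was modified by letting particles push each other. Let $R+L=1$, $\lambda+\mu=1$, $0<\lambda<1$, $q=\lambda/\mu$ and $[k]=(1-q^k)/(1-q)$, with $[k]=k$ when $q=1$. Writing 1 for a particle and 0 for a hole, the moves are

$$1^k0\to01^k\ \text{ at rate } r_k=\frac{R}{[k]},\qquad 01^k\to1^k0\ \text{ at rate } l_k=\frac{Lq^{k-1}}{[k]}. \tag{1}$$

Thus a hole jumps over $k$ particles, and holes never pass each other. The Bernoulli measure $\nu_\rho$ is stationary and carries the current

$$J(\rho)=(1-\rho)\sum_{k\ge1}k(r_k-l_k)\rho^k. \tag{2}$$

The model was solved on the infinite line in [5]. The steady state and phase structure of the open chain were left there as an open problem.

The gaps between holes form the multiparticle hopping model of [6]. Its current distribution and Tracy–Widom asymptotics were studied in [7,8]. Its steady state between reservoirs was found for $L=qR$ in [9], but there the number of holes is fixed and the length of the chain fluctuates. For a chain of fixed length, Bahadoran [10] proved the extremal principle when the rates (1) have a finite first moment. This covers only $L=0,\ \lambda>\mu$ and its mirror image, and leaves the coexistence line undetermined.

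In the present work we treat the chain $1,\dots,N$ for all $R$ and $0<\lambda<1$. We write $\eta_x$ for the occupation of site $x$, and $Q_x(t)$ for the net number of particles that have crossed from $x$ to $x+1$.

Our first result concerns the line $\lambda=L$, that is, $L=qR$. For real $x\ne y$ put $\omega(x,y)=R/[x-y]$ if $y<x$, and $\omega(x,y)=Rq^{y-x}/[y-x]$ if $y>x$. This is the rate for a hole to jump from $x$ to $y$. Choose real numbers $u<1$, $v>N$ and $z_\pm>0$, and add the following moves.

- A hole enters at $x$ at rate $\omega(u,x)$ if $1,\dots,x$ are occupied, and at rate $\omega(v,x)$ if $x,\dots,N$ are occupied.
- The leftmost hole, at $x$, leaves at rate $z_-\omega(x,u)$. The rightmost hole, at $x$, leaves at rate $z_+\omega(x,v)$.
- A full chain transmits a particle to the right at rate $z_-\omega(v,u)$, and to the left at rate $z_+\omega(u,v)$.

**Theorem 1.** *For $\lambda=L$ and every $N$, the steady state is the product measure with*

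$$\frac{\langle\eta_x\rangle}{1-\langle\eta_x\rangle}=z_-+(z_+-z_-)\frac{q^{u-x}-1}{q^{u-v}-1}, \tag{3}$$

*where the last fraction is $(x-u)/(v-u)$ for $q=1$. For every real $\theta$,*

$$\lim_{t\to\infty}\frac1t\log\langle e^{\theta Q_0(t)}\rangle=z_-\omega(v,u)(e^\theta-1)+z_+\omega(u,v)(e^{-\theta}-1). \tag{4}$$

*Conversely, let $RL\neq0$, $N\ge4$ and $\lambda\ne L$. Then no choice of entry and exit rates for the extreme holes, depending on their positions, gives an inhomogeneous product steady state.*

**Remark:** Product steady states and current statistics of the form (4) are familiar from the open zero-range process [11]. Here they occur in spite of exclusion and a non-local generator.

For general parameters we use the Bernoulli reservoirs of [10]. Before each move, the sites $x\le0$ and $x>N$ are filled independently with densities $a$ and $b$ in $(0,1)$. After the move they are forgotten. Let $J_N(a,b)$ be the steady current.

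**Theorem 2.** *As $N\to\infty$,*

$$J_N(a,b)\to\max_{[b,a]}J\quad(a\ge b),\qquad J_N(a,b)\to\min_{[a,b]}J\quad(a\le b). \tag{5}$$

*If the extremum is attained at one density, the empirical density profile converges in probability to that constant.*

The reflection of the chain exchanges $R$ with $L$ and $\lambda$ with $\mu$, so it suffices to discuss $q\le1$. For $q<1$, the sequence $kr_k$ increases and $kl_k$ decreases. Hence

$$J(\rho)=(R-L)\rho+\sum_{k\ge2}c_k\rho^k,\qquad c_k>0,$$

and $J$ is strictly convex. Moreover $J(1^-)=\infty$ if $R>0$, while $J(1^-)=0$ if $R=0$. There are the following cases.

When $q<1$ and $R\ge L$, the current is increasing and the bulk density is always $a$.

When $q<1$ and $R<L$, the current has a minimum at some $\rho_*\in(0,1)$. The bulk density is $\rho_*$ if $a\le\rho_*\le b$, and is $a$ or $b$ elsewhere. The last two phases meet on the *coexistence line* $b<\rho_*<a$, $J(a)=J(b)$.

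When $q=1$, we have $J=(R-L)\rho$, and the upstream reservoir fixes the density if $R\ne L$.

Three phases therefore occur exactly when $(R-L)(\mu-\lambda)<0$. Our main result describes the coexistence line. Put $\chi(\rho)=\rho(1-\rho)$ and

$$\xi=\frac{N^{-1}\sum_x\eta_x-b}{a-b}.$$

We say that a sequence of configurations has a *shock at* $y$ if, uniformly in $x$,

$$\sum_{z\le x}\eta_z=bx+(a-b)\min(x,yN)+o(N). \tag{6}$$

**Theorem 3.** *Let $(R-L)(\mu-\lambda)<0$ and let $(a,b)$ be on the coexistence line. In the steady state, (6) holds in probability with $y=\xi$, and $\xi$ converges in law to the uniform distribution on $[0,1]$. In particular the mean profile converges weakly to $(1-y)a+yb$. The finite-dimensional distributions of $\xi(N^2t)$ converge to those of stationary reflected Brownian motion on $[0,1]$, with variance per unit time*

$$\sigma^2=\frac{\chi(a)|J'(a)|+\chi(b)|J'(b)|}{(a-b)^2}. \tag{7}$$

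Formula (7) is the prediction of domain wall theory [3], proved for the ASEP on the infinite line in [12]. Our proof uses no formula for the steady state.

In section 2 we prove Theorem 1, and in section 3 Theorem 2. In section 4 we show that a shock screens each boundary from the other. In section 5 we compute its drift and diffusion rates. Theorem 3 is proved in section 6, and section 7 contains a summary.

## 2 The Master Equation and Its Exact Solution

Let $\lambda=L$. Put $s(x)=(q^{-x}-1)/(1-q)$, with $s(x)=x$ for $q=1$, and put $d(x)=Rq^{-x}$. Then $s$ is increasing, $d$ is an affine function of $s$, and

$$\omega(x,y)=\frac{d(x)}{|s(x)-s(y)|}.$$

Let $w$ be the affine function of $s$ with $w(u)=e^\theta z_-$ and $w(v)=z_+$. Since $d(y)w(x)-d(x)w(y)$ is a constant multiple of $s(x)-s(y)$, there is a constant $W$ such that

$$\omega(y,x)w(x)-\omega(x,y)w(y)=W\,{\rm sgn}(x-y). \tag{8}$$

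In the master equation, weight each gain term by $e^{\theta\Delta Q_0}$. We insert $\psi(\eta)=\prod_{y:\,\eta_y=1}w(y)$ and compute gain minus loss, divided by $\psi(\eta)$.

Consider a particle at $y$. Let $x_-<y<x_+$ be the nearest holes, with $u$ or $v$ used if there is none. The configuration can be reached by a hole leaving $y$ for $x_\pm$, and can be left by a hole jumping from $x_\pm$ to $y$. By (8), these terms give

$$\sum_\pm\Big(\omega(y,x_\pm)\frac{w(x_\pm)}{w(y)}-\omega(x_\pm,y)\Big)=\frac{W-W}{w(y)}=0.$$

The values of $w(u)$ and $w(v)$ were chosen so that this also holds at the ends.

If there are holes, the remaining terms are the entry and exit of the extreme ones. The leftmost hole, at $x$, gives

$$e^{-\theta}\omega(u,x)w(x)-z_-\omega(x,u)=e^{-\theta}W,$$

and the rightmost hole gives $-W$. By (8), $W=z_+\omega(u,v)-e^\theta z_-\omega(v,u)$. So the total $(e^{-\theta}-1)W$ equals the right side of (4). For a full chain, the transmission terms give the same value directly.

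Thus $\psi$ is a positive eigenvector. The Perron–Frobenius theorem gives (4), and $\theta=0$ gives (3).

For the converse, suppose that $\prod w(y)^{\eta_y}$ is stationary. The boundary terms are the same for all configurations with holes at $1$ and $N$. They vanish, as the empty chain shows. A single particle at an interior site $x$ then gives

$$L\,(w(x+1)-w(x))=R\,(w(x)-w(x-1)).$$

Hence the first three increments of $w$ are $L^2c$, $RLc$ and $R^2c$, and $w$ is constant if $c=0$. Since $l_2=L\lambda$ and $r_2=R\mu$, two particles at sites 2 and 3 give

$$RLc\,(\lambda-L)\Big(\frac1{w(2)}+\frac1{w(3)}\Big)=0.$$

So $c=0$ or $\lambda=L$. This proves Theorem 1. ∎

## 3 The Phase Diagram

From now on the reservoirs are Bernoulli and $q\le1$.

### 3.1 An exact eigenvalue

The following identity is an open-chain analogue of an exponential identity in last passage percolation [13].

**Lemma 1.** *Let $e^\theta=b(1-a)/(a(1-b))$. Then $\nu_b$ is an eigenvector of the master equation weighted by $e^{\theta\Delta Q_0}$. The eigenvalue is $\Phi(b)-\Phi(a)$, where $\Phi(\rho)=\sum_k(r_k-l_k)\rho^k$.*

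*Proof.* Give the whole line density $a$ on $x\le0$ and density $b$ on $x\ge1$. A move multiplies this product weight by $e^{\theta\Delta Q_0}$. So gain minus loss, divided by $\nu_b(\eta)$, is the reservoir average of

$$\sum_k(r_k-l_k)\sum_{x=1-k}^N\Big({\bf 1}\{01^k\text{ starts at }x\}-{\bf 1}\{1^k0\text{ starts at }x\}\Big).$$

The bracket equals $I_{x+1}-I_x$, where $I_x$ indicates that $x,\dots,x+k-1$ are occupied. The inner sum telescopes, and its average is $b^k-a^k$. ∎

In particular $\nu_a$ is stationary when $a=b$, and $J_N(a,a)=J(a)$. Let $\sigma_N^2(a)=\lim_t t^{-1}{\rm Var}\,Q_0(t)$ in that case. The leading eigenvalue is analytic in $\theta$ and $b$, and its first two $\theta$-derivatives at zero are the mean and variance rates of the current. Expanding Lemma 1 to second order in $\theta$ and using $\chi\Phi'=J$, we obtain

$$\sigma_N^2(a)=\chi(a)\,(\partial_aJ_N-\partial_bJ_N),\qquad \partial_aJ_N+\partial_bJ_N=J'(a), \tag{9}$$

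with the derivatives taken at $b=a$.

### 3.2 Coupling by sites

Define the height $h(x,t)$, $0\le x\le N$, by

$$h(x,t)-h(x-1,t)=1-\eta_x(t),\qquad h(x,t)=h(x,0)+Q_x(t).$$

A hole at $x$ carries the label $h(x)$, which it keeps as it moves.

As in the $k$-step exclusion process [14], give every site a right clock of rate $R$ and a left clock of rate $L$. Each ring has a random range $K\le\infty$, with $P(K\ge k)=r_k/R$ or $l_k/L$. A particle at that site moves to the nearest hole in the given direction, if the hole is within range. This reproduces (1). Different processes use the same rings, and fill their reservoirs from the same uniform variables. We call this the *site coupling*.

The next lemma adapts Liggett's argument on discrepancies [15].

**Lemma 2.** *Let $\eta,\eta'$ have reservoirs $(a,b)$ and $(a',b')$, with $a\ge a'$.*

*(i) If $b\ge b'$, the order $\eta\ge\eta'$ is preserved.*

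*(ii) If $b\le b'$, the following property is preserved: all sites with $\eta>\eta'$ lie to the left of all sites with $\eta<\eta'$.*

*(iii) If $b\le b'$, the order $h\ge h'$ is preserved.*

*Proof.* Each property extends to the filled reservoirs, so we need only consider one ring on the whole line. Say it is a right ring at $x$.

If only $\eta$ has a particle at $x$, this discrepancy stays or moves to the first hole of $\eta$. Suppose both have a particle at $x$, and the first hole $y'$ of $\eta'$ precedes the first hole $y$ of $\eta$. Then the discrepancy at $y'$ stays, moves to $x$, or moves to $y$. In each case it crosses only sites occupied in $\eta$, and so passes no opposite discrepancy. If it lands on one, both disappear. The other cases are symmetric or trivial. This proves (i) and (ii).

For (iii), a jump from $x$ to $y$ in $\eta'$ raises $h'$ by one on $[x,y)$. Suppose $h(z)=h'(z)$ at a point of this interval. Since $h\ge h'$, the configuration $\eta$ is full on $[x,z]$ and has a hole in $(z,y]$. So the same ring raises $h(z)$. ∎

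By (iii), $J_N$ is nondecreasing in $a$ and nonincreasing in $b$. For equal reservoirs, any bounds $c\le h-h'\le c'$ are preserved.

### 3.3 Proof of Theorem 2

Let $a\ge b$; the other case is the same with the inequalities reversed. Take a fine grid of densities $p\in[b,a]$, containing $b$, $a$ and $(a+b)/2$. Couple $\eta$ to processes $\eta^p$ with both reservoirs equal to $p$. By Lemma 2 there is a joint steady state in which the $\eta^p$ increase with $p$, $\eta^b\le\eta\le\eta^a$, and each pair $(\eta,\eta^p)$ has property (ii).

Cut the chain into blocks of length $m$. For each $p$, the difference $\eta-\eta^p$ takes both signs in at most one block. So on all but a bounded number of blocks, $\eta$ lies between $\eta^p$ and $\eta^{p'}$ for consecutive grid points $p<p'$.

Each $\eta^p$ is Bernoulli. By the law of large numbers, on most blocks the average of a local function of $\eta$ is therefore close to its $\nu_p$-mean. The moves with $k>k_0$ contribute at most $\sum_{k>k_0}k\,a^k$ to the mean current, since $\eta\le\eta^a$. Letting $N\to\infty$, then $m\to\infty$, then refining the grid, and finally letting $k_0\to\infty$, we find

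$$J_N(a,b)=\big\langle\text{average over blocks of }J(p)\big\rangle+o(1).$$

On the other hand, monotonicity gives $J_N(a,b)\ge J_N(\rho,\rho)=J(\rho)$ for every $\rho\in[b,a]$. This proves (5), and shows that most blocks have density close to a maximizer of $J$. ∎

On the coexistence line the maximizers are $a$ and $b$. Apply property (ii) with $p=(a+b)/2$. Most blocks to the left of the sign change must then have density near $a$, and most blocks to its right density near $b$. Hence **(6) holds in probability in the steady state, with $y=\xi$**.

## 4 Screening by a Shock

We now assume $q<1$. To follow the shock for times of order $N^2$, we need to know that the far boundary has no influence across it. This requires a second coupling.

### 4.1 Coupling by labels

Write $X_i$ for the position of the hole with label $i$, and call $X_{i+1}-X_i-1$ a gap. Give each label a right clock and a left clock. Each ring carries a function $k(m)$, with $k(0)=0$ and increments 0 or 1. It acts by

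$$X_i\to X_i+k(X_{i+1}-X_i-1)\qquad\text{or}\qquad X_i\to X_i-k(X_i-X_{i-1}-1). \tag{10}$$

Reservoirs are filled at each ring from common uniform variables, and their holes are labelled consecutively with those of the chain. Rule (10) preserves the order of positions, and also the order of gaps.

For right rings, the functions with $k(m)=j$ arrive at rate $l_j$, for $1\le j\le m$. Given $k(m)=j$ and the later values, $k(m-1)$ equals $j-1$ with probability

$$\frac{l_m}{l_j}=\frac{q^{m-j}(1-q^j)}{1-q^m},$$

and equals $j$ otherwise. These prescriptions are consistent, because $l_j(1-l_m/l_j)+l_{j+1}(l_m/l_{j+1})=l_j$. They therefore define a $\sigma$-finite intensity on functions. For left rings replace $(l,q)$ by $(r,1/q)$.

We call this the *label coupling*. In terms of gaps it is a form of the multispecies $q$-Hahn process [16].

One step of the downward chain gives

$$E\big[1-q^{k(m-1)}\,\big|\,k(m)\big]=(1-q^{k(m)})\,\frac{1-q^{m-1}}{1-q^m}.$$

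Also, given its endpoint, a path has probability proportional to $q^{\rm inv}$. Here inv counts the pairs in which an increment 0 precedes an increment 1. So the path between two prescribed points has the law of a shifted copy of the same chain. If $k(m_1)=j_1$ and $k(m_2)=j_2$, then for $m_1\le m\le m_2$,

$$E\big[1-q^{k(m)-j_1}\big]=(1-q^{j_2-j_1})\,\frac{1-q^{m-m_1}}{1-q^{m_2-m_1}}.$$

Thus $E\,q^{k(m)}=\alpha+\beta q^m$ on this interval, with $\alpha,\beta\ge0$. For the updated position $X_i'$ this means

$$E\,q^{X_i'}=\alpha'q^{X_i}+\beta'q^{X_{i\pm1}},\qquad\alpha',\beta'\ge0. \tag{11}$$

The coefficients are the same for all configurations whose gap lies in $[m_1,m_2]$, and the lower sign refers to left rings. Equation (11) is a conditional form of the linearity in $q^{X_i}$ behind the duality of [8]. We use it in the role played by microscopic concavity in [17].

### 4.2 The screening lemma

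Consider three processes under the label coupling, described by their hole positions:

- $C$ lives on $[1,N]$, with reservoirs $(a,b)$;
- $A$ lives on $[1,N_+]$, $N_+\ge N$, with left reservoir $a$;
- $B$ lives on $[N_-,N]$, $N_-\le1$, with right reservoir $b$.

Let $I(t)$ be the interval of labels from the leftmost hole of $A$ to the rightmost hole of $B$. At time zero assume that $C_i=\min(A_i,B_i)$ for $i\in I$, and that $C$ has no other holes. Assume also that for some $i_0\in I$ we have $A_i\le B_i$ for $i\le i_0$, and $A_i\ge B_i$ for $i\ge i_0$.

Fix $D\ge1$. Let $T$ be the first time at which one of the following fails:

1. $I$ has at least four labels, all present in both $A$ and $B$, and the next label is present in $A$;
2. $B_i\ge A_i+D$ for the first two labels of $I$;
3. $A_i\ge N+D$ for the last two labels of $I$.

**Lemma 3.** *For each $t$, outside an event of probability at most $cN^2(1+t)q^D$, the following holds. At all times $s\le t$ with $s<T$, the leftmost holes of $C$ and $A$ have the same label and position, and so do the rightmost holes of $C$ and $B$. If $t<T$, then at time $t$, for $i\in I$,*

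$$B_i\ge A_i+D\ \Rightarrow\ C_i=A_i,\qquad A_i\ge B_i+D\ \Rightarrow\ C_i=B_i.$$

*The constant $c$ depends only on the rates and on $a,b$.*

*Proof.* The gaps of $A$ and $B$ need not be ordered, so we introduce two configurations $Y,Z$ whose gaps are. They are defined on a window of labels $[i_-,i_+]$, initially $I$.

At time zero, $Y=C$ up to $i_0$, and each later gap of $Y$ exceeds that of $C$ by $N_+$. Likewise $Z=C$ from $i_0$ on, and all earlier gaps of $Z$ are zero.

At each ring we extend both configurations. On the left, $Y$ is continued by the holes of the left reservoir and $Z$ by zero gaps. On the right, $Z$ is continued by the holes of the right reservoir, and $Y$ by the same gaps increased by $N_+$. We apply (10), and keep as the new window the labels with $Y_i\ge1$ and $Z_i\le N$. We stop if the window shrinks to one label.

The pair $(Y,Z)$ is a Markov process by itself. It does not explode. Indeed, $Z$ spreads only by one site at each entry on the left, and these entries have bounded rate. The moves that enlarge the range of $Y$ therefore have locally bounded rate.

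Let $S$ be the first time at which the pair is stopped, or one of the following fails: the labels of $C$ are those of the window, $C_{i_-}=Y_{i_-}$, and $C_{i_+}=Z_{i_+}$.

*Step 1: order.* Before $S$, the extension of $C$ agrees with $Y$ for $i\le i_-$ and with $Z$ for $i\ge i_+$. Hence every gap of $C$ stays between the corresponding gaps of $Z$ and $Y$. In particular $C\le Y$ and $C\le Z$.

We claim that before $S\wedge T$ the window is $I$, and that on it

$$C\le A\le Y,\qquad C\le B\le Z. \tag{12}$$

This holds initially. Suppose it holds before a ring. Then $C,A,Y$ agree for $i\le i_-$, and $C,B,Z$ agree for $i\ge i_+$. So their entries and exits at the respective ends agree.

The inequality $A\le Y$ extends to $i_++1$, since $Y_{i_++1}>N_+$. The inequality $B\le Z$ extends to $i_--1$, since the gap of $Z$ there is zero. Both are therefore preserved by the monotonicity of (10).

Monotonicity also preserves $C\le A$, except possibly at the last label, where it follows from condition 3. It preserves $C\le B$, except possibly at the first label, where it follows from condition 2 and $C\le A$. This proves the claim.

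*Step 2: a conditional bound.* Before $S$, put

$$\phi_i=\frac{q^{C_i}-q^{Y_i}}{q^{Z_i}}\ge0.$$

In the extended configuration, $\phi_i=0$ for $i\le i_-$ and $\phi_i\le1$ for $i\ge i_+$. At time zero, $\phi_i\le1$ everywhere.

Let ${\cal G}_t$ be the history of $(Y,Z)$, including the reservoir samples and the values of $k$ at their gaps. At a ring of label $i$, apply (11) with $m_1$ and $m_2$ the gaps of $Z$ and $Y$. It is an equality without expectation for $Y$ and $Z$, and it holds in conditional mean for $C$. So the conditional mean of the new $\phi_i$ is

$$\frac{\alpha'q^{Z_i}\phi_i+\beta'q^{Z_{i\pm1}}\phi_{i\pm1}}{\alpha'q^{Z_i}+\beta'q^{Z_{i\pm1}}}.$$

This is a convex combination with weights determined by ${\cal G}_t$. Since $(Y,Z)$ is autonomous, its new moves carry no information about the earlier state of $C$. Induction over the rings, with $\phi\ge0$, gives

$$E\big[\phi_i(t){\bf 1}_{S>t}\,\big|\,{\cal G}_t\big]\le1$$

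for every label in the window.

If $C_i\ne Y_i$ and $B_i\ge A_i+D$, then (12) gives $\phi_i\ge(1-q)q^{-D}$. The window has at most $N$ labels before $S$. Therefore

$$P\big(t<S\wedge T,\ \exists i:\ B_i\ge A_i+D,\ C_i\ne Y_i\big)\le\frac{Nq^D}{1-q}. \tag{13}$$

Using $(q^{C_i}-q^{Z_i})/q^{Y_i}$ instead, we get the same bound for the event $A_i\ge B_i+D$, $C_i\ne Z_i$.

*Step 3: the time $S$.* If $C=Y$ at the first two labels and $C=Z$ at the last two, no single ring can cause $S$. In any case, only rings that move an extreme hole or bring in a new one can cause it. Their total rate is $O(N)$. Indeed, $\sum l_k<\infty$ bounds the right jumps, and the gaps involved in the left jumps are at most $N$ plus a geometric variable.

By conditions 2 and 3 and the two bounds of Step 2,

$$P(S\le t\wedge T)\le cN^2t\,q^D.$$

Together with (12), (13) and its counterpart for $Z$, this proves the lemma. ∎

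## 5 Drift and Diffusion Rates

By an *equilibrium process of density* $\rho$ we mean one with both reservoirs equal to $\rho$, and with initial law bounded by a constant multiple of $\nu_\rho$. An event is *overwhelmingly likely* if it fails with probability smaller than every power of $1/n$. The following estimate is proved in the appendix.

**Lemma 4.** *Fix $M$ and $\epsilon>0$. Take an equilibrium process on at most $n^M$ sites, and an interval of length between $n/M$ and $Mn$ in its chain. It is overwhelmingly likely that*

$$|h(y,t)-h(x,s)-(1-\rho)(y-x)-J(\rho)(t-s)|\le\epsilon n$$

*for all $x,y$ in the interval and all $s,t\le n^M$ with $|t-s|\le Mn$.*

We shall also use *thinning*. Under $\nu_a$, conditioned on a hole at $x$, the gaps are independent with $P(m\ge k)=a^k$. Keep that hole and its label fixed. Replace every gap by its minimum with an independent variable $G$, where $P(G\ge k)=(p/a)^k$ and $p<a$. The result has law $\nu_p$, conditioned on the same hole. A finite configuration is first continued by Bernoulli sites. The original and thinned configurations cross once, as Lemma 3 requires.

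### 5.1 The boundary currents

**Lemma 5.** *Let $J'(a)>0$. Let $A,\tilde A$ be equilibrium processes of density $a$, on chains that start at 1 and have lengths in $[n,n^M]$. Suppose their initial heights agree on $[0,n/2]$. Under the label coupling, it is overwhelmingly likely that their currents $Q_0$ agree up to time $n^M$. For a density with $J'<0$, the same holds at the right end.*

*Proof.* Choose $p<a$ with $V=(J(a)-J(p))/(a-p)>0$, and put $n'=\lfloor(1-a)n/2\rfloor$. We show that agreement on $[0,n'/2]$ is restored after time $n'/(2V)$, and that agreement at 0 is kept meanwhile. A union bound over these time steps then proves the lemma.

It is overwhelmingly likely that $A$ has a hole at some $x\in[n'/4,n'/3]$. By a union bound we may fix $x$. Thin $A$ around $x$ to obtain an equilibrium process $B$ of density $p$ on $[1,n']$. Start $C$ from $\min(A,B)$ on $[1,n']$, with reservoirs $(a,p)$. By Lemma 4, during the step,

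$$h^B(z,s)-h^A(z,s)=(a-p)(z-x-Vs)+o(n).$$

The crossing point stays in $[n'/4,5n'/6]$ and ends beyond $3n'/4$, up to errors $o(n)$. So the conditions of Lemma 3 hold with $D$ a positive multiple of $n$. Thus $h^C=h^A$ at 0 throughout the step, and on $[0,n'/2]$ at its end.

Lemma 4 also gives $h^{\tilde A}-h^A=o(n)$ during the step. Initially, therefore, $h^{\tilde A}\le h^C$ on $[0,n']$. This order persists. The left reservoir is common to the two processes, rule (10) is monotone, and at $n'$ their heights remain of order $n$ apart.

Hence $h^{\tilde A}\le h^A$ at 0 throughout the step, and on $[0,n'/2]$ at its end. Exchanging $A$ and $\tilde A$ gives equality.

For a density $b$ with $J'(b)<0$, choose $p>b$ with $J(p)<J(b)$. The given processes now play the role of $B$ in Lemma 3. The process $A$ is obtained by enlarging the gaps, using the thinning coupling in reverse, on a sufficiently long chain. The crossing point moves to the left, and the argument is unchanged. ∎

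We next consider the equilibrium chain of $n$ sites and density $a$. Let ${\cal L}$ be its generator, and $j$ the instantaneous mean current through the left end.

The Dirichlet form dominates a constant multiple of the one for nearest-neighbour exchanges together with flips at site 1. A flip at $x$ is a product of at most $2x$ such moves. The Poincaré inequality for $\nu_a$ therefore shows that centred functions decay in $L^2(\nu_a)$ at a rate at least $c/n^2$. Put

$$g(\eta)=\int_0^\infty\big(E_\eta\, j(\eta(t))-J(a)\big)\,dt,\qquad\text{so that}\quad{\cal L}g=J(a)-j.$$

Lemma 2(iii) gives $|g(\eta)-g(\eta')|\le n$.

**Lemma 6.** *If $J'(a)\ne0$, then $\sigma_n^2(a)\to\chi(a)|J'(a)|$.*

*Proof.* Let $J'(a)>0$. By (9) it suffices to show that $\partial_bJ_n\to0$. Differentiating the stationarity equation at $b=a$ gives

$$\partial_bJ_n=\nu_a\big((\partial_b{\cal L})g+\partial_bj\big).$$

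The term $\partial_bj$ needs a full chain, so its mean is exponentially small. The operator $\partial_b{\cal L}$ flips single sites $x$, with bounded coefficients. A flip with $x\le n/2$ requires all sites to the right of $x$ to be occupied, which is again exponentially unlikely.

For $x>n/2$, let $\eta^x$ be the flipped configuration. In the integral for $g(\eta^x)-g(\eta)$, the times beyond $n^4$ are negligible by the $L^2$ decay. The remaining part is the difference of the expected currents up to time $n^4$. By Lemma 5 and the Cauchy–Schwarz inequality, its mean absolute value is smaller than every power of $1/n$.

Thus $\partial_bJ_n\to0$. If $J'(a)<0$, use the current at the right end to show that $\partial_aJ_n\to0$. ∎

### 5.2 Motion of the shock

**Lemma 7.** *Let $(a,b)$ be on the coexistence line, and let the initial configurations have a shock at $y\in(\epsilon,1-\epsilon)$. Up to its first exit from this interval, $\xi(N^2t)$ converges in law to a Brownian motion started at $y$, with no drift and with variance rate (7).*

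*Proof.* Under the site coupling, heights that differ by $o(N)$ do so for all time. We may therefore choose a convenient initial law with a shock at $y$.

Let $A$ be an equilibrium process of density $a$ on $\lceil2N/(1-a)\rceil$ sites, started from $\nu_a$ conditioned on a hole at $\lfloor yN\rfloor$. Thin it there to obtain an equilibrium process $B$ of density $b$ on $[1,N]$. Start $C$ from $\min(A,B)$, use the label coupling, and put

$$\zeta(t)=y+\frac{Q_0^A(t)-Q_N^B(t)}{(a-b)N}.$$

Lemma 4, used only at equal times, gives

$$h^B(x,t)-h^A(x,t)=(a-b)(x-N\zeta(t))+o(N),$$

uniformly for $x\le N$ and times of order $N^2$. While $\zeta\in(\epsilon/2,1-\epsilon/2)$, the conditions of Lemma 3 thus hold with $D$ proportional to $N$. During this time $Q_0^C=Q_0^A$ and $Q_N^C=Q_N^B$, with probability tending to one. Hence $\xi=\zeta+o(1)$.

Now let $n=\lfloor N^{1/10}\rfloor$. Since $J'(a)>0>J'(b)$, Lemma 5 lets us replace $Q_0^A$ and $Q_N^B$ by the currents of two equilibrium chains of length $n$, one at each end. Their labels remain of order $N$ apart until $\zeta$ exits, so they use disjoint clocks. After the exit we continue them with independent clocks.

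For the left chain,

$$Q_0(t)-J(a)t+g(\eta(t))-g(\eta(0))$$

is a martingale with jumps at most $n+1$. Its predictable quadratic variation is $\int_0^t\Gamma(\eta(s))\,ds$, where $0\le\Gamma\le cn^3$ and $\nu_a(\Gamma)=\sigma_n^2(a)$. By the $L^2$ decay, this integral deviates from $t\sigma_n^2(a)$ by $O(\sqrt t\,n^4)$ in mean square. At times of order $N^2$ the deviation is $o(N^2)$. The right chain is treated in the same way, and the two martingales have no common jumps.

We use the martingale central limit theorem [18]: martingales with uniformly vanishing jumps, whose predictable covariations converge in probability to a linear function of time, converge to Brownian motion with that covariance. By Lemma 6, the two centred currents, divided by $N$, converge to independent Brownian motions. Their variance rates are $\chi(a)|J'(a)|$ and $\chi(b)|J'(b)|$. The drifts cancel in $\zeta$ because $J(a)=J(b)$. ∎

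## 6 Steady State on the Coexistence Line

It remains to determine what happens when the shock reaches an end. In this section time is measured in units of $N^2$, and we write $\xi_t$.

Take two processes with shocks at $y\le y'$, under the site coupling. Align their heights at $x=0$. Up to $o(N)$, the difference $h-h'$ then rises from 0 at the left end to $(a-b)(y'-y)N$ at the right end. By Lemma 2(iii) it stays between these values. Reading off the currents at the two ends, we obtain

$$-o(1)\le(\xi_t-\xi_0)-(\xi'_t-\xi'_0)\le2(y'-y)+o(1). \tag{14}$$

Let $F$ be smooth and constant on each of $(-\infty,4\delta]$ and $[1-4\delta,\infty)$. For initial configurations with a shock at any $y\in[0,1]$, and $\tau\le1$, we claim that

$$\limsup_{N\to\infty}\Big|EF(\xi_\tau)-F(y)-\tfrac12\sigma^2\tau F''(y)\Big|\le c_F\tau^2. \tag{15}$$

For $y\in[\delta,1-\delta]$ this follows from Lemma 7, since Brownian motion moves a fixed distance in time $\tau$ with probability $O(\tau^2)$. For $y<\delta$, apply (14) with $y'=\delta$. It gives $\xi_\tau\le4\delta$ except with probability $O(\tau^2)$, and $F$ is constant there. The case $y>1-\delta$ is the same.

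By section 3.3, the steady state has a shock at $\xi$ in probability. So (15) may be averaged over it, and may be used conditionally on the past at any fixed time.

Let $\pi$ be a limit point of the steady law of $\xi$. It is supported on $[0,1]$. Averaging (15), dividing by $\tau$ and letting $\tau\to0$ gives $\int F''d\pi=0$. Here $F'$ is an arbitrary test function on $(0,1)$. Thus $\pi$ has constant density on $(0,1)$, and we need only exclude atoms at the ends.

Put $r=\sigma\sqrt\tau$. By stationarity,

$$P(\xi_0\le r<\xi_\tau)=P(\xi_\tau\le r<\xi_0). \tag{16}$$

Use the lower bound in (14) with $y'=1/2$, together with Lemma 7. For small $\tau$, the left side of (16) is asymptotically at least $\pi(\{0\})/10$, because a standard normal variable exceeds 1 with probability greater than $1/10$.

On the right side of (16), the starting points $r<\xi_0\le\delta$ contribute at most $\delta$. Those beyond $\delta$ contribute $O(\tau^2)$, by (15) applied to a function that rises from 0 to 1 inside $(\delta/2,\delta)$. Letting $\tau\to0$ and then $\delta\to0$, we find $\pi(\{0\})=0$. In the same way $\pi(\{1\})=0$. So $\pi$ is uniform.

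Finally, let $G$ be a bounded continuous function of finitely many values of $\xi$ at times up to $s$. Divide $[s,t]$ into short steps and apply (15) to $F$ and to $F''$. This gives

$$E\big[G\,(F(\xi_t)-F(\xi_s))\big]=\tfrac12\sigma^2\int_s^tE\big[G\,F''(\xi_{t'})\big]\,dt'+o(1). \tag{17}$$

The function $\cos(k\pi y)$ has zero derivative at 0 and 1. It is therefore a uniform limit on $[0,1]$ of admissible functions $F$, whose second derivatives are bounded and converge on $(0,1)$. Since each $\xi_{t'}$ is asymptotically uniform, (17) extends to the cosines. Solving it gives

$$E[G\cos(k\pi\xi_t)]=e^{-\sigma^2k^2\pi^2(t-s)/2}\,E[G\cos(k\pi\xi_s)]+o(1).$$

These relations identify the transition kernel of reflected Brownian motion, and complete the proof of Theorem 3. ∎

## 7 Discussion and Summary

We have determined the phase structure of the open pushing model for all values of the driving and all $0<\lambda<1$. The three phases of the ASEP survive exactly when pushing and driving act in opposite directions. In the totally asymmetric case $L=0$, singled out in [5], this means $\lambda>\mu$. For $\lambda\le\mu$ the left reservoir always fixes the bulk density.

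On the coexistence line, the uniform shock and its diffusion rate follow from the conditional linear relation (11), with no matrix product representation. On the line $\lambda=L$, the boundary rates of Theorem 1 give an exact solution at every finite length.

Those rates differ from the Bernoulli reservoirs of Theorems 2 and 3. We have not found the finite-length steady state for general parameters. The converse part of Theorem 1 shows that, for $RL\ne0$, it cannot be an inhomogeneous product measure away from this line.

## 8 Appendix

We prove Lemma 4. The initial law is bounded by a multiple of $\nu_\rho$, so it suffices to treat the stationary process.

At a fixed time, the following three properties are overwhelmingly likely.

1. No cluster of particles is longer than $\log^2n$.
2. The estimate of the lemma holds for $s=t$.
3. The instantaneous current, averaged over the bonds of the interval, is within any prescribed constant of $J(\rho)$.

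The first follows from a union bound, and the second from Hoeffding's inequality. For the third, discard the moves with $k>\log^2n$, split the remaining sum into $O(\log^2n)$ sums of independent terms, and apply Hoeffding's inequality again. The bonds within $\log^2n$ of a reservoir contribute $o(1)$.

The total jump rate is polynomial in $n$. By stationarity, the expected number of jumps into the exceptional set before time $n^M$ is at most a polynomial times its probability. So the three properties hold at all these times.

The average of $h$ over the interval changes by the time integral of the averaged current, plus a martingale. While property 1 holds, this martingale has jumps of size $O(n^{-1}\log^2n)$, occurring at rate $O(n)$. By the exponential martingale inequality and a union bound over integer starting times, it is overwhelmingly likely to change by $o(n)$ on every time interval of length $Mn$. Property 2 transfers the estimate from the average height to each site. ∎

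## References

[1] B. Derrida, M. R. Evans, V. Hakim and V. Pasquier, J. Phys. A 26 (1993) 1493; G. Schütz and E. Domany, J. Stat. Phys. 72 (1993) 277.

[2] J. Krug, Phys. Rev. Lett. 67 (1991) 1882; V. Popkov and G. M. Schütz, Europhys. Lett. 48 (1999) 257.

[3] A. B. Kolomeisky, G. M. Schütz, E. B. Kolomeisky and J. P. Straley, J. Phys. A 31 (1998) 6911.

[4] Y. Wang, J. Wesołowski and Z. Yang, *Askey–Wilson signed measures and open ASEP in the shock region*, Int. Math. Res. Not. (2024); D. Schmid and Z. Yang, arXiv:2610.37636.

[5] M. Alimohammadi, V. Karimipour and M. Khorrami, arXiv:cond-mat/9805155.

[6] T. Sasamoto and M. Wadati, Phys. Rev. E 58 (1998) 4181.

[7] E. Lee, arXiv:1203.0501.

[8] G. Barraquand and I. Corwin, arXiv:1501.03445.

[9] R. Frassek and I. M. Szécsényi, arXiv:2311.03603.

[10] C. Bahadoran, arXiv:math/0612094.

[11] E. Levine, D. Mukamel and G. M. Schütz, J. Stat. Phys. 120 (2005) 759; R. J. Harris, A. Rákos and G. M. Schütz, J. Stat. Mech. (2005) P08003.

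[12] P. A. Ferrari and L. R. G. Fontes, Probab. Theory Relat. Fields 99 (1994) 305.

[13] E. M. Rains, arXiv:math/0004082; E. Emrah, C. Janjigian and T. Seppäläinen, arXiv:2004.04285.

[14] H. Guiol, J. Stat. Phys. 94 (1999) 495.

[15] T. M. Liggett, Ann. Probab. 4 (1976) 339.

[16] A. Kuniba, V. V. Mangazeev, S. Maruyama and M. Okado, arXiv:1604.08304.

[17] M. Balázs, J. Komjáthy and T. Seppäläinen, Ann. Inst. H. Poincaré Probab. Statist. 48 (2012) 151.

[18] S. N. Ethier and T. G. Kurtz, *Markov Processes: Characterization and Convergence* (Wiley, 1986), Theorem 7.1.4.
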